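# The Sun–Yagi tetrahedron equations from the pentagon relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Yagi obtained three solutions of the tetrahedron equation from loops of 8, 32 and 32 quiver mutations. Their proof follows tropical variables through all 72 mutations and then applies general periodicity theorems. We give one short proof for all three solutions. The three quivers are quivers of double words, and sorting a double word reduces each long loop to two copies of the short one. The short loop consists of two pentagons. The classical, quantum and unitary equations follow together.

## 1. The theorem

### Definitions

A quiver is a finite set $I$ with a skew-symmetric integer matrix $\varepsilon$, where $\varepsilon_{ij}>0$ counts the arrows $j\to i$. The mutation $\mu_k$ adds an arrow $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, and cancels 2-cycles. A *cluster transformation* is a sequence of mutations and renamings of vertices. **We write sequences from left to right, in the order performed.**

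A cluster transformation $c$ has the following *realizations* [FG2], recalled in the appendix:

- birational maps of the $\mathcal A$-, $\mathcal X$- and $\mathcal D$-tori;
- an isomorphism $c^q$ of the skew fields of the quantum $\mathcal D$-tori;
- a unitary operator $\mathbf K_c$ built from the noncompact quantum dilogarithm, with $\mathbf K_{cc'}=\mathbf K_c\mathbf K_{c'}$.

Draw a reduced word in $S_n$ as a wiring diagram, in which the letter $a$ crosses the wires at heights $a$ and $a+1$. Sun and Yagi [SY] attach three quivers to the diagram. Each crossing $C$ contributes the arrows below, and 2-cycles are cancelled. Compass directions denote the chambers or wire segments around $C$.

| Quiver | Vertices | Arrows at $C$ |
|---|---|---|
| triangle | chambers | $W\to E\to S\to W$ |
| butterfly | chambers and crossings | $W\to C\to S\to W$ and $E\to C\to N\to E$ |
| square | wire segments | $SW\to NW\to NE\to SE\to SW$ |

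A braid move $a(a+1)a\to(a+1)a(a+1)$ replaces a triangular chamber by a new one. It is assigned the following cluster transformation $\beta$.

- **Triangle.** Mutate at the chamber, and rename it as the new chamber.
- **Butterfly.** Let $m$ be the chamber and $l,r,t$ its left, right and third corners. Apply $\mu_m\mu_l\mu_r\mu_t$. Then $t$ becomes the new chamber, and $l,r,m$ become its left, right and third corners.
- **Square.** Let $l,r,h$ be the left, right and horizontal sides of the chamber. Apply $\mu_h\mu_r\mu_l\mu_h$. Then $l,r,h$ become the left, right and horizontal sides of the new chamber.

In the labels of [SY], $(m,l,r,t)=(\{2\},12,23,13)$ for the butterfly and $(l,r,h)=(1_2,3_2,2_2)$ for the square. Since we allow renamings, we omit their isolated placeholder vertices, as they do in their proof.

Commuting two distant letters does not change the quivers, and we write $\sim$ for such steps. Consider the two paths

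$$
\begin{aligned}
p_1:\quad&123121\to123212\to132312\sim312132\to321232\to321323,\\
p_2:\quad&123121\sim121321\to212321\to213231\sim231213\to232123\to323123\sim321323 .
\end{aligned}
$$

Indexing each braid move by its three wires, we obtain the cluster transformations

$$
c_1=\beta_{234}\beta_{134}\beta_{124}\beta_{123},\qquad c_2=\beta_{123}\beta_{124}\beta_{134}\beta_{234}.
$$

**Theorem 1** (Sun–Yagi). *For each of the three quivers, $c_1$ and $c_2$ have the same realizations. That is, the loop $c_1c_2^{-1}$ is trivial, both classically and after quantization, and the unitary operators $R_{abc}=\mathbf K_{\beta_{abc}}$ satisfy*

$$
R_{234}R_{134}R_{124}R_{123}=R_{123}R_{124}R_{134}R_{234}.
$$

### Previous work

The proof in [SY] tabulates the tropical $\mathcal X$-variables along each of the three loops. It then uses the periodicity theorem of [IIKKN], which was proved by categorification, and the quantum dilogarithm identities for arbitrary periods [KN]. The later treatments [IKT1, IKT2, IKSTY] also reduce to tropical variables through a general periodicity theorem.

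Deriving tetrahedron equations from pentagon equations goes back to Maillet [M] and Kashaev–Sergeev [KS]; see also [BV]. The triangle case, Lemma 6 below, is an argument of this kind, and I claim no novelty for it. Gavrylenko, Semenyakin and Zenkevich [GSZ] relate the classical butterfly move to planar networks and double Bruhat cells.

Balitskiy and Wellman [BW] prove that cycles of square moves of reduced plabic graphs are generated by 4-cycles and 5-cycles. This suggests another route to Theorem 2 below, through the theory of plabic graphs and zonotopal tilings. We do not use it.

### What is new

Write $c\approx c'$ if the two transformations are connected by the following elementary relations, applied anywhere in the sequence.

- **(R0)** Renamings compose as bijections, and $\mu_k\,\alpha\approx\alpha\,\mu_{\alpha(k)}$ for a renaming $\alpha$.
- **(R1)** $\mu_k\mu_k\approx1$.
- **(R2)** $\mu_j\mu_k\approx\mu_k\mu_j$ if $\varepsilon_{jk}=0$.
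- **(R3)** $\mu_j\mu_k\approx\mu_k\mu_j\mu_k\,(jk)$ if $\varepsilon_{jk}=\pm1$. This is the pentagon relation, and $(jk)$ is the transposition.

We prove the following stronger form of Theorem 1.

**Theorem 2.** *For each of the three quivers, $c_1\approx c_2$.*

It implies Theorem 1 because of a standard fact about mutations at one or two vertices.

**Proposition 3** ([FG2]; [K] for the absence of phases). *Relations (R0)–(R3) hold exactly in every realization.*

The proof of Theorem 2 occupies §§2–4 and uses no outside result. The appendix derives Proposition 3 from the basic identities of the quantum dilogarithm. Thus no periodicity theorem, sign coherence, irreducibility argument or mutation table enters at any stage.

Quivers of double words and their moves are standard [BFZ, FG1]. To my knowledge, two steps are new: writing the square quiver and its braid move in terms of *shifted* double words, and reducing both 32-mutation loops to the triangle loop by sorting.

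## 2. Double words

Fix finitely many horizontal lines, numbered consecutively upwards. A *double word* $w$ is a word in letters $i$ and $\bar i$. Mark its letters as points from left to right, placing both $i$ and $\bar i$ on line $i$. The points cut the lines into intervals, which are the vertices of a quiver $Q(w)$.

Write $[x,y,z]$ for the cycle $x\to y\to z\to x$. For a given letter, let $W,E$ be the intervals to its left and right. Let $S,N$ be the intervals directly below and above it on the neighbouring lines. The letter contributes

$$
[W,E,S]\ \text{ if it is unbarred},\qquad [E,W,N]\ \text{ if it is barred}. \tag{1}
$$

We allow only letters for which the required neighbouring line exists. The quiver $Q(w)$ is the sum of these contributions, with 2-cycles cancelled.

Consecutive intervals on a line are joined by exactly one arrow. Rule (1) is invariant under the *half-turn*, which rotates the picture by $180^\circ$ and exchanges barred and unbarred letters.

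A *factor* is a block of consecutive letters. An interval is *inner* to a factor if both its endpoints are letters of that factor. A *move* replaces a factor in one of the following ways:

- a *swap* $\bar j\,i\leftrightarrow i\,\bar j$, for any $i,j$;
- a *commutation* $ij\leftrightarrow ji$ with $|i-j|\ge2$, or its barred version;
- a *braid move* $iji\leftrightarrow jij$ with $|i-j|=1$, or its barred version.

For a braid move, and for a swap with $i=j$, the factor has exactly one inner interval before and after the move. We assign to the move the mutation at this interval, which is then renamed as the new inner interval. The other moves have no inner interval and are assigned no mutation; we denote them by $\sim$. The factor meets the same lines before and after any move, so all remaining intervals correspond in the evident way.

**Lemma 4.** *The transformation assigned to a move $w\to w'$ takes $Q(w)$ to $Q(w')$.*

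*Proof.* Letters outside the factor contribute the same arrows before and after the move, and none of these arrows touches an inner interval. So we may ignore those letters.

Let $W,E$ be the outer intervals on line $i$, let $W',E'$ be those on line $i+1$, and let $m$ be the inner interval. Let $S,N$ denote the uncut lines below and above. Up to the half-turn and reversal of the move, only three moves change the contributions (1).

(a) Both $(i+1)\,\bar i$ and $\bar i\,(i+1)$ give the square $W\to W'\to E'\to E\to W$, because the two diagonal arrows cancel.

(b) The words $i\,\bar i$ and $\bar i\,i$ give

$$[W,m,S]+[E,m,N]\qquad\text{and}\qquad[m,W,N]+[m,E,S].$$

Mutating the first quiver at $m$ adds the four arrows from $\{W,E\}$ to $\{S,N\}$. Two of them cancel $S\to W$ and $N\to E$, and the result is the second quiver.

(c) The words $i(i+1)i$ and $(i+1)i(i+1)$ give

$$[W,m,S]+[W',E',m]+[m,E,S]\qquad\text{and}\qquad[W',m,W]+[W,E,S]+[m,E',E].$$

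In the first quiver the arrows between $m$ and $S$ cancel. Mutating it at $m$ adds the four arrows from $\{W,E'\}$ to $\{W',E\}$. One of them cancels $W'\to E'$, and the result is the second quiver. ∎

We now identify a path of moves with its cluster transformation. By (R0) and (R1), reversing a path inverts it up to $\approx$. Also,

$$\text{moves on disjoint factors commute up to }\approx. \tag{2}$$

Indeed, the triangle of a letter touches an inner interval of a factor only if the letter belongs to that factor. So inner intervals of disjoint factors are not adjacent, and (R2) applies.

## 3. Two lemmas

Let $w^+$ and $w^-$ be the unbarred and barred subwords of $w$. A path $p$ from $w$ to $w'$ projects to paths $p^\pm$ from $w^\pm$ to $w'^\pm$; swaps disappear under projection. Let $s_w$ be a path that *sorts* $w$ into $w^+w^-$ by swaps $\bar j\,i\to i\,\bar j$.

**Lemma 5** (sorting). *For every path $p$ from $w$ to $w'$,*

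$$p\approx s_w\;p^+\,p^-\;s_{w'}^{-1},$$

*where $p^+$ and $p^-$ act on the two factors of $w^+w^-$.*

*Proof.* **Step 1: up to $\approx$, the path $s_w$ does not depend on the order of the swaps.** Use induction on the number of pairs in which a barred letter precedes an unbarred one. Two different first swaps act on disjoint factors. By induction, we may continue each with the other and then finish by a common sorting. Now apply (2).

**Step 2: an unbarred move $e:f\to f'$ commutes with sliding a letter $\bar k$ through the factor.** We compare the routes

$$\bar kf\to f\bar k\to f'\bar k\qquad\text{and}\qquad \bar kf\to\bar kf'\to f'\bar k .$$

Unless $e$ is a braid move $iji\to jij$ with $k\in\{i,j\}$, the factor $\bar kf$ has at most one inner interval. If it has one, each route mutates there exactly once. If it has none, neither route mutates. In both cases the routes agree.

In the remaining case, reversing $e$ if necessary, we may assume $k=i$. Let $x,y$ be the inner intervals of $\bar i\,iji$, from left to right. They are consecutive on line $i$, so they are joined by one arrow. The routes are

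$$
\begin{aligned}
&\bar i\,iji\xrightarrow{\mu_x}i\,\bar i\,ji\sim ij\,\bar i\,i\xrightarrow{\mu_y}iji\,\bar i\xrightarrow{\mu_x}jij\,\bar i,\\
&\bar i\,iji\xrightarrow{\mu_y}\bar i\,jij\sim j\,\bar i\,ij\xrightarrow{\mu_x}ji\,\bar i\,j\sim jij\,\bar i .
\end{aligned}
$$

The first ends with $x$ on line $j$ and $y$ on line $i$. The second ends with these positions exchanged. Their equivalence is exactly (R3).

**Step 3: conclusion.** Let $e:w\to w'$ be a single move. If it is a swap, Step 1 gives $e\,s_{w'}\approx s_w$.

If $e$ is unbarred, write $w=ufv$ and $w'=uf'v$. Sort both words in three stages:

1. Sort $u$.
2. Slide the barred letters of $u$ through $f$ or $f'$, one at a time.
3. Sort everything to the right of $f$ or $f'$.

The move $e$ commutes with the first and third stages by (2), and with the second by Step 2. Hence $e\,s_{w'}\approx s_w\,e^+$. The half-turn preserves sorting, so a barred move likewise satisfies $e\,s_{w'}\approx s_w\,e^-$.

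Apply these relations along $p$. The resulting unbarred and barred moves act on disjoint factors of a sorted word, so by (2) we may perform all the unbarred ones first. ∎

A *copy* of the pair $(p_1,p_2)$ is obtained by adding a constant to all letters, possibly barring all of them, and applying the two paths to a factor of a double word.

**Lemma 6** (two pentagons). *For every copy, $p_1\approx p_2$.*

*Proof.* The factor $123121$ has three inner intervals: $x,y$ on line 1, from left to right, and $z$ on line 2. By (1), they span the cycle $[x,y,z]$ in the unbarred case and $[y,x,z]$ in the barred case.

Following these intervals along the two paths gives:

| Path | Mutations | Final interval on line 2 | Final intervals on line 3 |
|---|---|---|---|
| $p_1$ | $\mu_y\mu_z\mu_x\mu_y$ | $x$ | $z,\ y$ |
| $p_2$ | $\mu_x\mu_z\mu_y\mu_x$ | $y$ | $x,\ z$ |

Mutating an oriented 3-cycle at one vertex removes the arrow between the other two. In particular, $y$ and $z$ are not adjacent after $\mu_x$, so $x$ and $z$ are still joined by one arrow after $\mu_x\mu_y$. Therefore

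$$
\begin{aligned}
\mu_y\mu_z\mu_x\mu_y
&\approx\mu_y\mu_x\,\mu_z\mu_y &&\text{by (R2)}\\
&\approx\mu_x\mu_y\,\mu_x\mu_z\mu_x\,(xy) &&\text{by (R3), (R0)}\\
&\approx\mu_x\mu_y\,\mu_z\mu_x\,(xz)(xy) &&\text{by (R3)}\\
&\approx\mu_x\mu_z\mu_y\mu_x\,(xz)(xy) &&\text{by (R2).}
\end{aligned}
$$

The renaming $(xz)(xy)$, read from left to right, sends $(y;x,z)$ to $(x;z,y)$. This matches the final positions in the table. ∎

## 4. Proof of Theorem 2

Turn an ordinary word $\mathbf a$ into a double word $\phi(\mathbf a)$ by the substitution

$$
\phi(a)=a\quad\text{(triangle)},\qquad
\phi(a)=a\,\bar a\quad\text{(butterfly)},\qquad
\phi(a)=(a+1)\,\bar a\quad\text{(square)}.
$$

**The quivers.** In each case the Sun–Yagi quiver of $\mathbf a$ is $Q(\phi(\mathbf a))$.

- For the triangle, use lines $0,\dots,n$. The intervals on line $i$ are the chambers with $i$ wires below them, and (1) is the defining rule.
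- For the butterfly, use the same lines. The extra interval between $a$ and $\bar a$ is the crossing $C$. The two letters contribute $[W,C,S]$ and $[E,C,N]$.
- For the square, use lines $1,\dots,n$. The intervals on line $i$ are the wire segments at height $i$. The two letters contribute the square in case (a) of Lemma 4.

**Commutations.** If $|a-b|\ge2$, then $\phi(a)$ and $\phi(b)$ lie on disjoint sets of lines. Swaps and commutations take $\phi(a)\phi(b)$ to $\phi(b)\phi(a)$ with no mutation.

**Braid moves.** By shifting, it suffices to consider $121\to212$. For the triangle, $\beta$ is the braid move of §2.

For the butterfly, the inner intervals of $\phi(121)$ are $l,m,r$ on line 1 and $t$ on line 2. Take the path

$$
\begin{aligned}
1\bar1\,2\bar2\,1\bar1\sim12\,\bar11\,\bar2\bar1
&\xrightarrow{\mu_m}121\,\bar1\bar2\bar1
\xrightarrow{\mu_l}212\,\bar1\bar2\bar1
\xrightarrow{\mu_r}212\,\bar2\bar1\bar2\\
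&\xrightarrow{\mu_t}21\,\bar22\,\bar1\bar2\sim2\bar2\,1\bar1\,2\bar2 .
\end{aligned}
$$

It ends at $\phi(212)$, with $l,t,r$ on line 2 and $m$ on line 1. This is $\beta$, including its renaming.

For the square, the inner intervals of $\phi(121)$ are $h$ on line 1 and $l,r$ on line 2. Take the path

$$
\begin{aligned}
2\bar1\,3\bar2\,2\bar1\sim23\,\bar1\bar2\bar1\,2
&\xrightarrow{\mu_h}23\,\bar2\bar1\bar2\,2
\xrightarrow{\mu_r}23\,\bar2\bar1\,2\bar2\sim2\bar2\,32\,\bar1\bar2\\
&\xrightarrow{\mu_l}\bar2\,232\,\bar1\bar2
\xrightarrow{\mu_h}\bar2\,323\,\bar1\bar2\sim3\bar2\,2\bar1\,3\bar2 .
\end{aligned}
$$

The first mutation moves $h$ to line 2, between $l$ and $r$, and the last moves it to line 3. The path ends at $\phi(212)$, with $l,r$ on line 2 and $h$ on line 3. Again this is $\beta$, including its renaming.

**Conclusion.** For $\nu=1,2$, we have written $c_\nu$ as a path of double words from $w=\phi(123121)$ to $w'=\phi(321323)$.

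For the butterfly and the square, each step of $p_\nu$ occurs exactly once among the unbarred letters and exactly once among the barred letters. All other moves are swaps. Thus $(c_1^+,c_2^+)$ and $(c_1^-,c_2^-)$ are copies of $(p_1,p_2)$. For the triangle the same holds, except that the barred paths are empty.

Lemmas 5 and 6 now give

$$
c_1\approx s_w\,c_1^+c_1^-\,s_{w'}^{-1}\approx s_w\,c_2^+c_2^-\,s_{w'}^{-1}\approx c_2 .
$$

This proves Theorem 2, and with Proposition 3 it proves Theorem 1. ∎

## Appendix. The realizations and Proposition 3

This material is standard. It is included to show that Proposition 3 needs only rank-two identities. The use of two signed decompositions follows [KN, K].

### The realizations

Give $V=\mathbb R^I$ the form $\langle e_i,e_j\rangle=\varepsilon_{ij}$, and put $[t]_+=\max(t,0)$. For either sign, the basis

$$e_k'=-e_k,\qquad e_i'=e_i+[\pm\varepsilon_{ik}]_+\,e_k\quad(i\ne k)$$

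has the mutated exchange matrix as its Gram matrix. It therefore identifies the space $V'$ of the mutated quiver with $V$. Let $M_k^\pm$ be the induced map from objects built on $V'$ to objects built on $V$.

In each realization, renamings act by relabelling, and $\mu_k$ acts contravariantly by $F(e_k)M_k^+$. Here $F(\gamma)$, for $\gamma\in\mathbb Z^I$, is defined as follows, independently of the basis.

**(A) The $\mathcal A$-torus.** Use the coordinate $a=\sum_i(\log A_i)e_i$ on the positive locus, which is Zariski dense. Then $F(\gamma)$ is the pullback by

$$\tau_\gamma(a)=a-\log\bigl(1+e^{\langle\gamma,a\rangle}\bigr)\,\gamma .$$

**(Q) The quantum $\mathcal D$-torus.** Its generators are $X_i=e^{x_i}$ and $B_i=e^{b_i}$, where $q=e^{\pi\mathrm i\hbar}$ is formal and

$$[x_i,x_j]=2\pi\mathrm i\hbar\,\varepsilon_{ij},\qquad[x_i,b_j]=2\pi\mathrm i\hbar\,\delta_{ij},\qquad[b_i,b_j]=0 .$$

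The $x_i$ transform as the basis $e_i$, and the $b_i$ as its dual. Put $x_\gamma=\sum_i\gamma_ix_i$ and $\tilde x_\gamma=x_\gamma+\sum_j\langle\gamma,e_j\rangle b_j$. Then $F(\gamma)$ is conjugation by $\Psi(e^{x_\gamma})\Psi(e^{\tilde x_\gamma})^{-1}$, where

$$\Psi(X)=\prod_{n\ge1}(1+q^{2n-1}X)^{-1}.$$

The classical $\mathcal D$- and $\mathcal X$-maps are the specializations of these mutations at $q=1$.

**(K) The unitary operators.** Let $\hbar>0$. On $L^2(V)$ put

$$x_\gamma=\pi\mathrm i\hbar\,\partial_\gamma-\langle\gamma,a\rangle,\qquad\tilde x_\gamma=\pi\mathrm i\hbar\,\partial_\gamma+\langle\gamma,a\rangle .$$

Then $F(\gamma)=\Phi(x_\gamma)\Phi(\tilde x_\gamma)^{-1}$, where

$$\Phi(z)=\exp\Bigl(-\frac14\int_{\mathbb R+\mathrm i0}\frac{e^{-\mathrm isz}}{\sinh(\pi s)\sinh(\pi\hbar s)}\,\frac{ds}{s}\Bigr).$$

### The cited identities

We use the inversion formula $\Phi(z)\Phi(-z)=\mathrm{const}\cdot e^{z^2/(4\pi\mathrm i\hbar)}$ and the pentagon identity

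$$\Phi(x)\Phi(y)=\Phi(y)\Phi(x+y)\Phi(x).$$

The latter holds for self-adjoint $x,y$ satisfying $[x,y]=2\pi\mathrm i\hbar$ in Weyl form. Both are in [FKV]. We also use the same pentagon identity for the formal power series $\Psi(e^x)$ in place of $\Phi(x)$ [FK].

### Two properties of $F$

**(i)** *$F(-\gamma)F(\gamma)$ is induced by the linear map $e\mapsto e+\langle\gamma,e\rangle\gamma$.*

On functions, this means pullback by $a\mapsto a-\langle\gamma,a\rangle\gamma$. In (A) it is immediate. In (K) the constants in the inversion formula cancel, leaving

$$\exp\frac{x_\gamma^2-\tilde x_\gamma^2}{4\pi\mathrm i\hbar}=\exp\bigl(-\langle\gamma,a\rangle\partial_\gamma\bigr).$$

In (Q), use $\Psi(q^2X)=(1+qX)\Psi(X)$. If $XY=q^{2n}YX$, successive conjugation by $\Psi(X)$ and $\Psi(X^{-1})$ sends $Y$ to $q^{n^2}YX^n$. This gives $x_i\mapsto x_i+\langle\gamma,e_i\rangle x_\gamma$ and $b_i\mapsto b_i+\gamma_i(x_\gamma-\tilde x_\gamma)$, as required.

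**(ii)** *Let $u,v$ be basis vectors. If $\langle u,v\rangle=0$, then $F(u)$ and $F(v)$ commute. If $\langle u,v\rangle=1$, then*

$$F(u)F(v)=F(v)F(u+v)F(u).$$

The first assertion is immediate. For the second in (A), put $s=e^{\langle u,a\rangle}$ and $t=e^{\langle v,a\rangle}$. Applying $\tau_u,\tau_v$ in order, or $\tau_v,\tau_{u+v},\tau_u$ in order, gives the same point

$$a-\log(1+s)\,u-\log(1+t+st)\,v .$$

In (Q) and (K), every $x_\gamma$ commutes with every $\tilde x_\delta$, and $[x_u,x_v]=[\tilde x_v,\tilde x_u]=2\pi\mathrm i\hbar$. Multiply the pentagon identity for $(x_u,x_v)$ by the inverse of the one for $(\tilde x_v,\tilde x_u)$. In (Q) this is computed in formal Laurent series, graded by total degree in the $X_i$.

### Proof of Proposition 3

Relation (R0) is clear.

By (i), $F(e_k)M_k^+=F(-e_k)^{-1}M_k^-$. In $\mu_k\mu_k$, use the first expression for the first mutation and the second for the second. The $F$-factors cancel because $e'_k=-e_k$, and the basis returns to $(e_i)$. This proves (R1).

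For (R2) and (R3), use the sign $+$ throughout and move all basis changes to the right. Put $(u,v)=(e_j,e_k)$.

In (R2), the two sides give $F(u)F(v)$ and $F(v)F(u)$. Both send the pair $(u,v)$ to $(-u,-v)$.

In (R3), we may assume $\langle u,v\rangle=1$, since the relation with $j,k$ exchanged follows by (R0) and (R1). The sequence $\mu_j\mu_k$ gives $F(u)F(v)$ and the basis changes

$$(u,v)\to(-u,v)\to(-u,-v).$$

The sequence $\mu_k\mu_j\mu_k$ gives $F(v)F(u+v)F(u)$ and

$$(u,v)\to(u+v,-v)\to(-u-v,u)\to(-v,-u).$$

So in both relations the $F$-factors agree by (ii). The $j$th and $k$th basis vectors also agree, after the transposition in (R3).

Every other basis vector undergoes $e\mapsto e+[\langle e,\gamma\rangle]_+\gamma$ at the step with factor $F(\gamma)$. This map is the uniform limit of $e\mapsto-\lambda^{-1}\tau_\gamma(-\lambda e)$ as $\lambda\to+\infty$. Hence these vectors also agree, by case (A) of (ii). The final bases coincide, and so do the final quivers and the realizations. ∎
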